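\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bk}{\boldsymbol{k}}

\begin{document}

\title[A short proof of the weighted sum formula]{A short proof of the weighted sum formula for multiple harmonic sums modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the weighted sum formula of Hirose,
Murahara, and Saito for multiple harmonic sums modulo primes. The formula comes
from a reflection symmetry of one polynomial, which we verify at $p-1$ points
where the polynomial has a product form. The same symmetry gives the formula
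for finite multiple zeta-star values and a two-parameter formula in every depth.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. The multiple harmonic sums modulo $p$ attached to a tuple
$\bk=(k_{1},\dots,k_{d})$ of positive integers are the elements
\[
H_{p}(\bk):=\sum_{0<n_{1}<\cdots<n_{d}<p}\frac{1}{n_{1}^{k_{1}}\cdots n_{d}^{k_{d}}},
\qquad
H_{p}^{\star}(\bk):=\sum_{0<n_{1}\leq\cdots\leq n_{d}<p}\frac{1}{n_{1}^{k_{1}}\cdots n_{d}^{k_{d}}}
\]
of $\Fp$. Write $I(k,d)$ for the set of $d$-tuples of positive integers with
sum $k$. This note gives a new proof of the following result of Hirose,
Murahara, and Saito \cite{HMS}.

\begin{thm}[Weighted sum formula modulo $p$]
\label{thm:main}
Suppose that $p$ is an odd prime, $d$ is odd, and $1\leq i\leq d<p$. For every
$k\geq1$,
\[
\sum_{\bk\in I(k,d)}2^{k_{i}}H_{p}(\bk)=
\begin{cases}
0 & \text{if }p-1\nmid k,\\
-1 & \text{if }p-1\mid k.
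\end{cases}
\]
\end{thm}

The finite multiple zeta value $\zeta_{\cA}(\bk)$ of Kaneko and Zagier
\cite{KZ} and its star version $\zeta_{\cA}^{\star}(\bk)$ are the classes of
$(H_{p}(\bk))_{p}$ and $(H_{p}^{\star}(\bk))_{p}$ in
$\cA:=\prod_{p}\Fp/\bigoplus_{p}\Fp$. We also recover the formulas of
\cite{HMS} for these values.

\begin{thm}[Weighted sum formula in $\cA$]
\label{thm:A}
Suppose that $d$ is odd and $1\leq i\leq d$. For every $k\geq1$,
\[
\sum_{\bk\in I(k,d)}2^{k_{i}}\zeta_{\cA}(\bk)
=\sum_{\bk\in I(k,d)}2^{k_{i}}\zeta_{\cA}^{\star}(\bk)=0.
\]
\end{thm}

The original proof of Theorem \ref{thm:main} establishes difference equations
for two families of rational functions in four lemmas, combines them in an
induction on the depth, and ends with a periodicity argument. Murahara
\cite{Murahara} gave a second proof of Theorem \ref{thm:A}, which rests on
Hoffman's duality \cite{Hoffman}, Oyama's Ohno-type relation \cite{Oyama}, and
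a combinatorial identity among indices. That proof also covers symmetric
multiple zeta values, which we do not consider, but it does not address
Theorem \ref{thm:main}, where $k$ may be large compared with $p$. Weighted sum
formulas of another kind are due to Kamano \cite{Kamano}.

The present proof needs no difference equation, no induction, and no known
relation among multiple harmonic sums. These are replaced by Lemma
\ref{lem:reflection}, which follows from one partial fraction decomposition.
From \cite{HMS} we keep the use of rational generating functions and the short
evaluation of the unweighted sum (Lemma \ref{lem:unweighted}), whose proof is
included. Encoding nested sums in a single truncated hypergeometric sum is a
known device, used for instance by Maesaka and Ono \cite[Section 2]{MO}.
Checking a polynomial identity of hypergeometric type at sufficiently many
points is a classical method, found in the work of Dougall \cite{Dougall}.

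Section \ref{sec:proof} contains the proofs of both theorems. Section
\ref{sec:further} records what the argument gives when $d$ is not assumed to
be odd.

\section{Proof of the main theorem}
\label{sec:proof}

In this section $p$ is an odd prime and $1\leq i\leq d<p$. We use freely the
identity $\prod_{0<m<p}(m-x)=x^{p-1}-1$ in $\Fp[x]$. Empty products are $1$.

\subsection{Reformulation by generating functions}

We split the weight as $2^{k_{i}}=1+(2^{k_{i}}-1)$. Correspondingly, define
rational functions over $\Fp$ by
\begin{align*}
F(x)&:=\sum_{0<n_{1}<\cdots<n_{d}<p}\ \prod_{j=1}^{d}\frac{1}{n_{j}-x},\\
G(x,z)&:=\sum_{0<n_{1}<\cdots<n_{d}<p}\frac{n_{i}}{n_{i}-z}\prod_{j=1}^{d}\frac{1}{n_{j}-x}.
\end{align*}
The expansions
\[
\frac{x}{n-x}=\sum_{l\geq1}\frac{x^{l}}{n^{l}},\qquad
\frac{n}{n-2x}\cdot\frac{x}{n-x}=\frac{2x}{n-2x}-\frac{x}{n-x}
=\sum_{l\geq1}(2^{l}-1)\frac{x^{l}}{n^{l}}
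\]
give
\begin{align}
x^{d}F(x)&=\sum_{k\geq1}x^{k}\sum_{\bk\in I(k,d)}H_{p}(\bk),\label{eq:F}\\
x^{d}G(x,2x)&=\sum_{k\geq1}x^{k}\sum_{\bk\in I(k,d)}(2^{k_{i}}-1)H_{p}(\bk).\label{eq:G}
\end{align}
We shall see that \eqref{eq:F} supplies the right-hand side of Theorem
\ref{thm:main}, and that \eqref{eq:G} vanishes for odd $d$.

\subsection{Evaluation of the unweighted sum}

\begin{lem}
\label{lem:unweighted}
We have
\[
x^{d}F(x)=\frac{x^{p-1}}{x^{p-1}-1}=-\sum_{l\geq1}x^{l(p-1)}.
\]
\end{lem}

\begin{proof}
The function $F(x)$ is the coefficient of $u^{d}$ in
\[
\prod_{0<m<p}\Bigl(1+\frac{u}{m-x}\Bigr)=\frac{(x-u)^{p-1}-1}{x^{p-1}-1},
\]
and $(x-u)^{p-1}=(x^{p}-u^{p})/(x-u)=\sum_{j=0}^{p-1}x^{p-1-j}u^{j}$.
\end{proof}

\subsection{A reflection formula}

Define $\Phi_{z}(s,t)\in\Fp(z)[s,t]$ by
\[
\Phi_{z}(s,t):=\sum_{0<n<p}\frac{n}{n-z}\prod_{0<m<n}(m-s)\prod_{n<m<p}(m-t).
\]

\begin{lem}
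\label{lem:reflection}
We have $\Phi_{z}(z-s,z-t)=-\Phi_{z}(s,t)$.
\end{lem}

\begin{proof}
Both sides have degree at most $p-2$ in $t$, so it is enough to compare them at
the $p-1$ points $t=s+c$ with $c=1,\dots,p-1$. At such a point, the product in
the $n$th term of $\Phi_{z}(s,t)$ is
\[
\prod_{0<m<n}(m-s)\prod_{n-c<m<p-c}(m-s)
=\prod_{0<m<p-c}(m-s)\prod_{n-c<m<n}(m-s).
\]
Here we have exchanged the two upper limits. As each of them exceeds both lower
limits, this only moves factors from one product to the other.

On the right, the first product does not depend on $n$, and the second is
$g(n)$, where $g(z):=\prod_{0<m<c}(z-s-m)$. Since $\deg g<p-1$ and
$1/(z^{p-1}-1)$ has residue $-n$ at $z=n\in\Fp^{\times}$, we have the partial
fraction decomposition
\[
\frac{g(z)}{z^{p-1}-1}=\sum_{0<n<p}\frac{n}{n-z}\,g(n).
\]
Hence
\[
\Phi_{z}(s,s+c)=\frac{1}{z^{p-1}-1}\prod_{0<m<p-c}(m-s)\prod_{0<m<c}(z-s-m).
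\]
Replacing $(s,c)$ by $(z-s,p-c)$ interchanges these two products and changes
the sign of each of their $p-2$ factors. As $p$ is odd, we get
$\Phi_{z}(z-s,z-s-c)=-\Phi_{z}(s,s+c)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Grouping the terms of $G(x,z)$ by the value $n$ of $n_{i}$, we see that
$G(x,z)$ is the coefficient of $u^{i-1}v^{d-i}$ in
\begin{multline}
\label{eq:generating}
\sum_{0<n<p}\frac{n}{(n-z)(n-x)}
\prod_{0<m<n}\Bigl(1+\frac{u}{m-x}\Bigr)\prod_{n<m<p}\Bigl(1+\frac{v}{m-x}\Bigr)\\
=\frac{\Phi_{z}(x-u,x-v)}{x^{p-1}-1}.
\end{multline}
For $z=2x$, Lemma \ref{lem:reflection} says that this polynomial in $(u,v)$ is
odd:
\begin{equation}
\label{eq:odd}
\Phi_{2x}(x+u,x+v)=-\Phi_{2x}(x-u,x-v).
\end{equation}
The monomial $u^{i-1}v^{d-i}$ has even degree $d-1$, so $G(x,2x)=0$. Adding
\eqref{eq:F} and \eqref{eq:G} and applying Lemma \ref{lem:unweighted} gives the
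theorem.
\end{proof}

The star values are governed by the same polynomial. The computation below is a
generating function form of the antipode identity that \cite{HMS} uses for this
step.

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume that $k\geq d$ and consider only primes $p>k+1$. Theorem
\ref{thm:main} then gives the formula for $\zeta_{\cA}$. For the star values we
work in $\Fp[[x,u,v]]$. Put $P(x):=x^{p-1}-1$, and note that
$(m-x)/(m-x-u)=\sum_{j\geq0}u^{j}/(m-x)^{j}$.

The sum $\sum_{\bk\in I(k,d)}H_{p}^{\star}(\bk)$ is the coefficient of
$x^{k-d}u^{d}$ in
\[
\prod_{0<m<p}\frac{m-x}{m-x-u}=\frac{P(x)}{P(x+u)}.
\]
This series agrees with $1$ in total degrees less than $p-1$, so the
coefficient is zero. Similarly,
$\sum_{\bk\in I(k,d)}(2^{k_{i}}-1)H_{p}^{\star}(\bk)$ is the coefficient of
$x^{k-d}u^{i-1}v^{d-i}$ in
\begin{multline*}
\sum_{0<n<p}\frac{n}{(n-2x)(n-x)}
\prod_{0<m\leq n}\frac{m-x}{m-x-u}\prod_{n\leq m<p}\frac{m-x}{m-x-v}\\
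=\frac{P(x)\,\Phi_{2x}(x+v,x+u)}{P(x+u)P(x+v)}.
\end{multline*}
In total degrees less than $p-1$, this series agrees with
$-\Phi_{2x}(x+v,x+u)$, which is odd in $(u,v)$ by \eqref{eq:odd}. So this
coefficient is zero too. Adding the two sums gives the formula for
$\zeta_{\cA}^{\star}$.
\end{proof}

\section{A further formula}
\label{sec:further}

So far Lemma \ref{lem:reflection} has been used only with $z=2x$. Leaving $z$
free removes the condition on the parity of $d$.

\begin{thm}[Two-parameter weighted sum formula]
\label{thm:two}
For $1\leq i\leq d\leq k$, the identity
\[
\sum_{\bk\in I(k,d)}(x+y)^{k_{i}}
\bigl(x^{k-k_{i}-d+2}-(-1)^{d}y^{k-k_{i}-d+2}\bigr)\zeta_{\cA}(\bk)=0
\]
holds in $\cA[x,y]$.
\end{thm}

\begin{proof}
Let $p>k+1$. Lemma \ref{lem:reflection} gives
$\Phi_{x+y}(x-u,x-v)=-\Phi_{x+y}(y+u,y+v)$. Taking the coefficient of
$u^{i-1}v^{d-i}$ and using \eqref{eq:generating}, we obtain
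\[
(x^{p-1}-1)\,G(x,x+y)=(-1)^{d}(y^{p-1}-1)\,G(y,x+y).
\]
Thus $G(x,x+y)$ and $(-1)^{d}G(y,x+y)$ have the same homogeneous part of degree
$k-d$. Since
\[
\frac{ny}{(n-x-y)(n-x)}=\sum_{l\geq1}\frac{(x+y)^{l}-x^{l}}{n^{l}},
\]
this part of $G(x,x+y)$, multiplied by $xy$, equals
\[
\sum_{\bk\in I(k,d)}(x+y)^{k_{i}}x^{k-k_{i}-d+2}H_{p}(\bk)
-x^{k-d+2}\sum_{\bk\in I(k,d)}H_{p}(\bk).
\]
The second sum is zero by Lemma \ref{lem:unweighted}. Comparing with the same
expression with $x$ and $y$ interchanged proves the theorem.
\end{proof}

\begin{rem}
For odd $d$ and $x=y=1$, Theorem \ref{thm:two} is the formula for $\zeta_{\cA}$
in Theorem \ref{thm:A}. For $d=i=2$, it is the depth-two case of the non-star
identity in the last conjecture of \cite[Section 3]{HMS}.
\end{rem}

\end{document}
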